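\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MTL}{\mathsf{MTL}}
\newcommand{\WC}{\mathsf{WCMTL}}
\newcommand{\PM}{\Pi\mathsf{MTL}}
\newcommand{\LL}{\mathsf L}
\newcommand{\LS}{\mathsf L_{*}}
\newcommand{\Std}{\mathsf{Std}}
\newcommand{\TAUT}{\mathrm{TAUT}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cj}{\mathbin{\&}}
\newcommand{\val}[1]{\lVert #1\rVert}
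\setlist{nosep}

\begin{document}

\begin{frontmatter}

\title{Exact Complexity of the Standard Semantics of First-Order
Weakly Cancellative Fuzzy Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of the standard semantics of the predicate
logics $\PM\forall$ and $\WC\forall$. Standard models take values in
$[0,1]$ with a cancellative, respectively weakly cancellative,
left-continuous t-norm. For both logics the standard tautologies are
$\Pi^1_2$-complete and the standard satisfiable sentences are
$\Sigma^1_2$-complete, already for finitely many unary predicates and no
equality. The proof combines a representation theorem for countable
chains, natural sums of ordinals and a monadic description of
well-foundedness. We also show that countably many infinitary rule
schemata cannot axiomatize propositional standard consequence, whereas
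one witnessing axiom gives first-order strong completeness for densely
ordered chains. A further construction gives a finitely axiomatized,
strongly standard complete extension of $\MTL$ whose first-order
standard tautologies are again $\Pi^1_2$-complete.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

We prove that validity over all cancellative left-continuous t-norms is
a $\Pi^1_2$-complete property of first-order sentences, and that the
same holds for weakly cancellative t-norms
(Theorem~\ref{thm:main}). These two classes are the standard semantics
of $\PM\forall$ and $\WC\forall$. The theorem classifies tautologies,
positive tautologies, satisfiable sentences and positively satisfiable
sentences for every recursively axiomatized logic between $\WC$ and
$\PM$. Its lower bounds need only a fixed finite set of unary
predicates.

The algebraic part of the paper characterizes the countable weakly
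cancellative chains that embed into standard ones
(Theorem~\ref{thm:representation}). The obstruction is an ascending
sequence whose terms are separated by a fixed factor. Its absence allows
a sentence to assert that a relation is well founded, and chains built
from ordinals realize every countable rank
(Theorem~\ref{thm:wellfounded}). The same obstruction excludes
infinitary axiomatizations of propositional standard consequence
(Theorem~\ref{thm:infinitary}).

Sections~\ref{sec:dense} and~\ref{sec:transfer} separate density from
order completeness. Over densely ordered chains, both predicate logics
become strongly complete after one axiom schema is added
(Theorem~\ref{thm:dense}). Moreover, $\Pi^1_2$-completeness can occur
for a logic that is strongly standard complete at the propositional
level and strongly complete for dense chains at the first-order level
(Theorem~\ref{thm:transfer}).

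The logic $\MTL$ of left-continuous t-norms is due to Esteva and
Godo~\cite{EG}. Jenei and Montagna proved its strong standard
completeness~\cite{JM}, and Montagna and Ono adapted their construction
to $\MTL\forall$~\cite{MO}. This passage to predicate logic works for
the familiar strongly standard complete extensions of $\MTL$; see
\cite{CEGGMN}. It requires an embedding that preserves infinite suprema
and infima. We know of no earlier strongly standard complete extension
whose predicate version fails to be standard complete.

For continuous t-norms the first-order situation is different. Ragaz
showed that the standard tautologies of \L ukasiewicz logic are
$\Pi^0_2$-complete~\cite{Ragaz}. H\'ajek proved that standard
satisfiability in product logic is not arithmetical~\cite{HajekIII}, and
Montagna obtained the corresponding result for the standard tautologies
of product logic and of $\mathsf{BL}$~\cite{Montagna}. These arguments
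use a positive predicate with infimum zero, together with the Archimedean
property, to single out the standard natural numbers. We borrow the first
device. The second is unavailable for cancellative left-continuous
t-norms.

H\'ajek introduced $\PM$ in~\cite{HajekMTL}, and Montagna, Noguera and
Hor\v c\'ik introduced $\WC$ in~\cite{MNH}. Both propositional logics are
standard complete for finite theories and fail to be so for infinite
theories~\cite{HorcikSC,HorcikFail,MNH}. The complexity of their
first-order standard semantics was left undetermined in the
classification of Montagna and Noguera~\cite{MN} and in the survey
\cite{HMN}. To our knowledge, the best previous bounds are the general
$\Sigma^0_1$- and $\Pi^0_1$-hardness results given there.
Table~\ref{tab:comparison} compares them with ours.

\begin{table}[tbp]
\centering
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lll@{}}
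\hline
Standard semantics & General bound in \cite{MN,HMN} & Present result\\
\hline
Tautologies & $\Sigma^0_1$-hard & $\Pi^1_2$-complete\\
Positive tautologies & $\Sigma^0_1$-hard & $\Pi^1_2$-complete\\
Satisfiability & $\Pi^0_1$-hard & $\Sigma^1_2$-complete\\
Positive satisfiability & $\Pi^0_1$-hard & $\Sigma^1_2$-complete\\
\hline
\end{tabular}
\caption{The four decision problems for $\PM\forall$ and $\WC\forall$.}
\label{tab:comparison}
\end{table}

The reduction has to work when its axioms are only partly true, since
the language has no projection connective and the chain may have zero
divisors. We therefore interpret a classical structure many times, at
scales tending to zero. One of these scales lies below the error in the
axioms, and at that scale a classical well-founded model can be read
off. Relations are coded by agreement of truth values, an idea familiar
from monadic G\"odel logic~\cite{BCF}. The recursion-theoretic lemmas and
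the verification of one explicit t-norm are placed in
Appendices~\ref{app:recursion} and~\ref{app:tnorm}.

\section{The logics and their chain semantics}
\label{sec:semantics}

An \emph{$\MTL$-chain} is a chain $A$ with bounds $0<1$, a commutative
monoid operation with unit $1$, and an operation $\to$ satisfying
\[
 xy\le z\quad\Longleftrightarrow\quad y\le x\to z.
\]
Multiplication preserves all existing suprema. Put $\neg x=x\to0$ and
$x\leftrightarrow y=(x\to y)\wedge(y\to x)$. A chain is \emph{standard}
if its ordered set is $[0,1]$, and \emph{rational} if it is
$\mathbb Q\cap[0,1]$. The multiplications of standard chains are exactly
the left-continuous t-norms. An embedding preserves all operations and
both bounds. It is \emph{regular} if it also preserves all existing
suprema and infima.

The connective $\cj$ is interpreted by multiplication, and $\varphi^n$
denotes an $n$-fold $\cj$-conjunction. A \emph{logic} $\LL$ is an
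axiomatic extension of $\MTL$, and $\Std(\LL)$ is its class of standard
chains. The logics $\WC$ and $\PM$ are given, respectively, by
\[
 \neg(p\cj q)\vee((p\to p\cj q)\to q),\qquad
 \neg p\vee((p\to p\cj q)\to q).
\]
Thus the $\WC$-chains are those satisfying weak cancellation,
\begin{equation}\label{eq:wc}
 xy=xz\ne0\quad\Longrightarrow\quad y=z,
\end{equation}
and the $\PM$-chains are the $\WC$-chains without zero divisors.

The predicate language is countable and recursive, has infinitely many
predicates of each arity, and has no equality. Function symbols may be
present, but no lower bound uses them. A structure over $A$ has a
nonempty domain and $A$-valued predicates. The quantifiers are
interpreted by infima and suprema, and $\val\varphi$ denotes the value of
$\varphi$. Structures are required to be \emph{safe}, that is, all these
values exist; this is automatic over a complete chain. A regular
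embedding transports a structure together with all its values. A
\emph{model} of a theory gives each of its sentences the value $1$.

We use the general completeness theorem~\cite{EG,HC}: a sentence
$\varphi$ is derivable from a theory $T$ in the predicate calculus
$\LL\forall$ if and only if it has value $1$ in every model of $T$ over
an $\LL$-chain, and countable chains suffice. The propositional analogue
also holds. \emph{Strong completeness} for a class of chains means that
this equivalence holds for that class and for arbitrary $T$.

\begin{definition}[The standard decision problems]
The sets $\TAUT(\LL)$ and $\TAUT_\pos(\LL)$ consist of the sentences
having value $1$, respectively a positive value, in every structure over
a member of $\Std(\LL)$. Replacing ``every'' by ``some'' defines
$\SAT(\LL)$ and $\SAT_\pos(\LL)$. Hardness of these sets refers to
many-one reductions.
\end{definition}

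\section{Gap insertion and standard representation}
\label{sec:representation}

A \emph{ladder} in an $\MTL$-chain is a sequence $(x_n)_{n<\omega}$ for
which there is $a<1$ with $0<x_n\le ax_{n+1}$ for all $n$. The next lemma
is a supremum argument of the kind used to refute strong standard
completeness in~\cite{HorcikFail,MNH}. We include an error factor $v$.

\begin{lemma}[Separated sequences]\label{lem:ladder}
Let $A$ be a complete $\WC$-chain and let $a<v$ in $A$. There is no
sequence with $vx_0\ne0$ and $vx_n\le ax_{n+1}$ for all $n$. In
particular, $A$ has no ladder.
\end{lemma}
\begin{proof}
For such a sequence put $s=\sup_nx_n$. Then
$0\ne vs=\sup_nvx_n\le as\le vs$, so \eqref{eq:wc} gives $a=v$.
A ladder is the case $v=1$.
\end{proof}

\begin{lemma}[Gaps and the coatom]\label{lem:coatom}
A $\WC$-chain is densely ordered if and only if it has no coatom.
\end{lemma}
\begin{proof}
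A dense chain has no coatom. Conversely, suppose there is no coatom and
$a<b$. Choose $z$ with $b\to a<z<1$. Residuation gives $a<bz$, and
\eqref{eq:wc} gives $bz<b$.
\end{proof}

We fill gaps by a lexicographic product, as in the propositional
completeness proofs~\cite{HorcikSC,MNH}. Let $J$ be $(0,1]$ or
$\mathbb Q\cap(0,1]$, with ordinary multiplication. For a $\WC$-chain
$A$, order
\[
 A[J]=\{0\}\cup\bigl((A\setminus\{0\})\times J\bigr)
\]
lexicographically, with $0$ least and absorbing, and put
\[
 (a,p)(b,q)=\begin{cases}(ab,pq),&ab\ne0,\\0,&ab=0.\end{cases}
\]
Write $\iota(a)=(a,1)$ for $a\ne0$, and $\iota(0)=0$.

\begin{lemma}[Gap insertion]\label{lem:insertion}
The algebra $A[J]$ is a densely ordered $\WC$-chain, without zero
divisors if $A$ has none. The map $\iota$ is an embedding and preserves
all existing infima.
\end{lemma}
\begin{proof}
Either bracketing of $(a,p)(b,q)(c,r)$ is $(abc,pqr)$ if $abc\ne0$, and
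is $0$ otherwise. The unit is $(1,1)$. Suppose $(a,p)<(b,q)$ and
$ca\ne0$. Then $(ca,rp)<(cb,rq)$, by \eqref{eq:wc} when $a<b$ and by
cancellation in $J$ when $a=b$. This proves monotonicity and weak
cancellation. The assertion about zero divisors is immediate.

The residual $(a,p)\to0$ is $\iota(\neg a)$. For $b\ne0$ put $c=a\to b$,
so that $c\ge b>0$. If $(a,p)(c',r)\le(b,q)$, then $c'\le c$. Hence
\[
 (a,p)\to(b,q)=
 \begin{cases}(c,1),&ac<b,\\(c,\min\{1,q/p\}),&ac=b.\end{cases}
\]
Thus all residuals exist, and $p=q=1$ shows that $\iota$ preserves them.

A nonzero lower bound $(b,q)$ of a family $\iota(a_j)$ satisfies
$b\le a_j$ for all $j$. It is therefore at most $\iota(\inf_ja_j)$
whenever that infimum exists. Finally, $J$ is dense and has no least
element, so $A[J]$ is dense.
\end{proof}

We also use the Dedekind--MacNeille completion $\widehat A$ of an
$\MTL$-chain $A$. It is an $\MTL$-chain under
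$xy=\sup\{ab:a,b\in A,\ a\le x,\ b\le y\}$, and the inclusion is a
regular embedding~\cite{MO,GJKO}. Recall that a nontrivial complete dense
chain with a countable order-dense subset is order-isomorphic to $[0,1]$.

\begin{theorem}[Standard representation]\label{thm:representation}
For a countable $\WC$-chain $A$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A$ embeds into a standard $\WC$-chain;
\item $A$ has no infinite strictly ascending sequence, or $A$ is dense
and has no ladder;
\item $A$ embeds regularly into a standard $\WC$-chain.
\end{enumerate}
If $A$ is a $\PM$-chain, the target in \textup{(c)} can be taken to be a
$\PM$-chain.
\end{theorem}
\begin{proof}
Suppose $A$ is a subalgebra of a standard $\WC$-chain $S$. By
Lemma~\ref{lem:ladder}, $A$ has no ladder. If $A$ is not dense, it has a
coatom $c$; choose $a\in S$ with $c<a<1$. A sequence $0<x_0<x_1<\cdots$
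in $A$ would satisfy $x_{n+1}\to x_n\le c<a$, hence $x_n<ax_{n+1}$. It
would be a ladder in $S$. Thus (a) implies (b).

Suppose $A$ has no infinite strictly ascending sequence, and take
$J=(0,1]$. A nonempty set of nonzero points of $A[J]$ has a greatest
first coordinate, and its supremum lies over that coordinate. So $A[J]$
is complete and dense, and the points with rational second coordinate
are order-dense in it. Every nonempty supremum in $A$ is attained.
Lemma~\ref{lem:insertion} therefore makes $\iota$ regular, proving (c) in
this case.

Suppose instead that $A$ is dense and has no ladder. Then $A$ is
order-dense in $\widehat A$, and it suffices to verify \eqref{eq:wc} in
$\widehat A$. Assume $y<z$ and $sy=sz=t\ne0$. Choose $a\in A$ with
$z\to y<a<1$. Then $az>y$, so $t\ge at=s(az)\ge sy=t$. Weak cancellation
in $A$ shows that $t\notin A$. Consequently
\[
 t=at=\sup\{ax':x'\in A,\ x'<t\}.
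\]
For each $x\in A$ below $t$ there is thus $x'\in A$ below $t$ with
$x\le ax'$. Iterating from a nonzero $x$ produces a ladder in $A$, a
contradiction.

Neither construction creates zero divisors in a $\PM$-chain, and (c)
trivially implies (a).
\end{proof}

\begin{example}[Ordinal chains]\label{ex:ordinal}
Write $\oplus$ and $\otimes$ for the natural (Hessenberg) sum and product
of ordinals. They form a commutative semiring structure, $\oplus$ is
strictly increasing, and $\otimes$ is monotone. The ordinals below
$\omega^\xi$ are closed under $\oplus$, and those below
$\omega^{\omega^\gamma}$ are closed under both operations.

Let $\lambda=\omega^{\omega^\gamma}$ with $1\le\gamma<\omega_1$; these
ordinals are cofinal in $\omega_1$. Let $O_\lambda$ consist of an
absorbing least element $0$ and symbols $[\alpha]$, $\alpha<\lambda$,
with
\[
 [\alpha]\le[\beta]\iff\alpha\ge\beta,\qquad
 [\alpha][\beta]=[\alpha\oplus\beta].
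\]
Every nonempty subset has a greatest element, so $O_\lambda$ is complete
and residuated. It is a countable $\PM$-chain with unit $[0]$. By
Theorem~\ref{thm:representation}, it embeds regularly into a member of
$\Std(\PM)$.

Choose a strictly increasing sequence $(\xi_k)$ cofinal in
$\omega^\gamma$, and put $\beta_k=\omega^{\xi_k}$ and $r_k=[\beta_k]$.
For $l<k$, the least $\alpha$ with $\alpha\oplus\beta_l\ge\beta_k$ is
$\beta_k$. Together with cancellation, this gives
\begin{equation}\label{eq:scales}
 \inf_kr_k=0,\qquad
 r_k\leftrightarrow r_l=r_k\wedge r_l\quad(k\ne l),\qquad
 r_k^i\leftrightarrow r_k^j=r_k^{|i-j|}.
\end{equation}
\end{example}

\section{Well-foundedness in the monadic fragment}
\label{sec:monadic}

Fix a finite relational vocabulary $\tau$ containing a binary symbol
$\prec$, and let $\sigma$ be a classical $\tau$-sentence without
equality. A classical model is \emph{well founded} if it has no sequence
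with $u_{n+1}\prec u_n$ for all $n$. If $\sigma$ has a well-founded
model, it has one with universe $\omega$: take a countable elementary
substructure and pull it back along a surjection from $\omega$.

Add a unary symbol $\Dom$ and put $\tau'=\tau\cup\{\Dom\}$. Let $\sigma'$
be the conjunction of $\exists x\,\Dom(x)$ with the relativization of
$\sigma$ to $\Dom$, written in negation normal form. The translation uses
unary predicates $R$, $P$, $E$, a unary predicate $U_Q$ for each
$Q\in\tau'$, and unary predicates $B_1,\dots,B_s$, where $s$ is the
largest arity in $\tau'$.

Let $m,z$ be variables not occurring in $\sigma'$, and abbreviate
$R(x)\leftrightarrow R(m)$ by $x\sim m$. For an $h$-ary $Q\in\tau'$
define
\begin{align*}
 Q^m(\bar x)&=\exists z\Bigl(U_Q(z)\wedge(z\sim m)\wedge
   \bigwedge_{l=1}^{h}\bigl((x_l\sim m)\wedge
          (E(x_l)\leftrightarrow B_l(z))\bigr)\Bigr),\\
 (\neg Q)^m(\bar x)&=Q^m(\bar x)\to R(m).
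\end{align*}
Extend $\psi\mapsto\psi^m$ to formulas in negation normal form by letting
it commute with $\wedge,\vee,\forall,\exists$. Let $\Phi_\sigma$ be the
$\wedge$-conjunction of
\begin{align}
 &\neg\forall m\,R(m),\tag{W1}\label{W1}\\
 &\forall x\,\neg\neg P(x),\tag{W2}\label{W2}\\
 &\forall m\forall\bar x\,\bigl(Q^m(\bar x)\vee(\neg Q)^m(\bar x)\bigr)
   \qquad(Q\in\tau'),\tag{W3}\label{W3}\\
 &\forall m\,(\sigma')^m,\tag{W4}\label{W4}\\
 &\forall m\forall x\forall y\,
   \bigl((\neg\,x\prec y)^m\vee(P(y)\to R(m)\cj P(x))\bigr),
   \tag{W5}\label{W5}
\end{align}
and put $\Theta_\sigma=\Phi_\sigma^3$.

\begin{lemma}[Extraction of a classical model]\label{lem:extraction}
If $\Theta_\sigma$ has positive value in a structure over a complete
$\WC$-chain, then $\sigma$ has a well-founded model.
\end{lemma}
\begin{proof}
Put $v=\val{\Phi_\sigma}$, so that $v^3>0$, and put
$\rho=\val{\forall m\,R(m)}$. By \eqref{W1}, $v\rho=0$; hence
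$\rho<v^2$. Fix an element $m$ with $a=R(m)<v^2$, and put $w=v\to a$.
Then $a<v$ and $w<v$.

Define a classical $\tau'$-structure on the same domain by declaring
$Q(\bar x)$ true when $\val{Q^m(\bar x)}\ge v$. We claim that, for every
$\psi$ in negation normal form and every assignment,
\begin{equation}\label{eq:threshold}
 \psi\text{ true}\ \Longrightarrow\ \val{\psi^m}\ge v,\qquad
 \psi\text{ false}\ \Longrightarrow\ \val{\psi^m}\le w.
\end{equation}
If $Q(\bar x)$ is true, then $\val{(\neg Q)^m(\bar x)}\le v\to a=w$. If
it is false, \eqref{W3} gives $\val{(\neg Q)^m(\bar x)}\ge v$, and
residuation gives $\val{Q^m(\bar x)}\le w$. This proves the claim for
literals. Both bounds pass through minima, maxima, infima and suprema,
which proves \eqref{eq:threshold}.

Since $w<v$, condition \eqref{W4} makes $\sigma'$ true. The substructure
defined by $\Dom$ is therefore a model of $\sigma$. If $x\prec y$, the
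first disjunct in \eqref{W5} has value at most $w$, so
$vP(y)\le aP(x)$. Suppose $u_{n+1}\prec u_n$ for all $n$, and put
$x_n=P(u_n)$. Then $vx_n\le ax_{n+1}$. Also $vx_0\ne0$: otherwise
$v\le\neg x_0$, while \eqref{W2} gives $v\le\neg\neg x_0$, and so
$v^2=0$. This contradicts Lemma~\ref{lem:ladder}.
\end{proof}

\begin{lemma}[Realization at every scale]\label{lem:realization}
If $\sigma$ has a well-founded model, then $\Theta_\sigma$ has value $1$
in a structure over some $O_\lambda$.
\end{lemma}
\begin{proof}
Take a well-founded model $\mathcal M$ on $\omega$, with $\Dom$ true
everywhere. Let $\rk$ be its rank function, so that $i\prec j$ implies
$\rk(i)<\rk(j)$. Choose $\lambda$ above all ranks, and take
$\beta_k,r_k$ from Example~\ref{ex:ordinal}. Enumerate the true atomic
facts of $\mathcal M$ as $F_0,F_1,\dots$.

On the domain $\omega\times\omega$ put
\[
 R(k,n)=r_k,\qquad E(k,n)=r_k^n,\qquad P(k,n)=[\beta_k\otimes\rk(n)].
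\]
If $F_n$ is $Q(i_1,\dots,i_h)$, put $U_Q(k,n)=1$ and
$B_l(k,n)=r_k^{i_l}$ for $l\le h$. All remaining values of the predicates
$U_{Q'}$ and $B_l$ are $0$.

Let $m$ belong to the row $\{k\}\times\omega$. Let $\mathcal M_k$ be the
classical $\tau'$-structure on $\omega\times\omega$ that has a copy of
$\mathcal M$ on this row and no other true atomic facts. It satisfies
$\sigma'$. We claim that $\val{Q^m(\bar x)}=1$ if $Q(\bar x)$ holds in
$\mathcal M_k$, and that $\val{Q^m(\bar x)}\le r_k$ otherwise.

In the first case, take for $z$ the point of the row that lists this
fact. In the second case consider any $z$. If $z$ or some $x_l$ lies
outside the row, the corresponding conjunct with $\sim$ is at most $r_k$
by \eqref{eq:scales}. Otherwise $z$ lists a different fact. Then either
$U_Q(z)=0$, or some $E(x_l)\leftrightarrow B_l(z)$ is a positive power of
$r_k$. This proves the claim.

Every literal true in $\mathcal M_k$ consequently has a translation of
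value $1$. By induction, so does every true formula in negation normal
form. This verifies \eqref{W3} and \eqref{W4}, and also \eqref{W5} for
pairs that are not related in $\mathcal M_k$. For $x=(k,i)$ and $y=(k,j)$
with $i\prec j$,
\[
 \beta_k\otimes\rk(j)\ge\beta_k\otimes(\rk(i)\oplus1)
   =(\beta_k\otimes\rk(i))\oplus\beta_k,
\]
which says $P(y)\le r_kP(x)$. Condition \eqref{W1} follows from
\eqref{eq:scales}. Condition \eqref{W2} holds because $P$ is nowhere zero
and $O_\lambda$ has no zero divisors.
\end{proof}

\begin{theorem}[Monadic description of well-foundedness]
\label{thm:wellfounded}
The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sigma$ has a well-founded model;
\item $\Theta_\sigma$ has value $1$ in a structure over a standard
$\PM$-chain;
\item $\Theta_\sigma$ has positive value in a structure over a complete
$\WC$-chain.
\end{enumerate}
\end{theorem}
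\begin{proof}
Lemma~\ref{lem:realization} and the regular embedding of
Example~\ref{ex:ordinal} show that (a) implies (b). Clearly (b) implies
(c), and (c) implies (a) by Lemma~\ref{lem:extraction}.
\end{proof}

\section{Complexity and infinitary axiomatizability}
\label{sec:complexity}

The first lemma is classical in the theory of $\beta$-models; see
\cite{AM}. The second is a count of quantifiers. Both are proved in
Appendix~\ref{app:recursion}.

\begin{lemma}[Well-founded satisfiability]\label{lem:beta}
For a suitable finite relational vocabulary $\tau$, the set of
equality-free $\tau$-sentences having a well-founded model is
$\Sigma^1_2$-hard.
\end{lemma}

\begin{lemma}[The general upper bound]\label{lem:upper}
For every recursively axiomatized logic $\LL$, the sets $\TAUT(\LL)$ and
$\TAUT_\pos(\LL)$ are $\Pi^1_2$, and the sets $\SAT(\LL)$ and
$\SAT_\pos(\LL)$ are $\Sigma^1_2$.
\end{lemma}

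\begin{theorem}[Exact complexity]\label{thm:main}
Let $\LL$ be a recursively axiomatized logic with
$\WC\subseteq\LL\subseteq\PM$. Then $\TAUT(\LL)$ and $\TAUT_\pos(\LL)$
are $\Pi^1_2$-complete, and $\SAT(\LL)$ and $\SAT_\pos(\LL)$ are
$\Sigma^1_2$-complete. The same holds for their restrictions to a fixed
finite vocabulary of unary predicates.
\end{theorem}
\begin{proof}
We have $\Std(\PM)\subseteq\Std(\LL)\subseteq\Std(\WC)$. Take $\tau$ from
Lemma~\ref{lem:beta}. By Theorem~\ref{thm:wellfounded}, if $\sigma$ has a
well-founded model, then $\Theta_\sigma$ takes the value $1$ over
$\Std(\LL)$. If it has none, $\Theta_\sigma$ always takes the value $0$.
Thus the existence of a well-founded model is equivalent to each of
\begin{gather*}
 \Theta_\sigma\in\SAT(\LL),\qquad\Theta_\sigma\in\SAT_\pos(\LL),\\
 \neg\Theta_\sigma\notin\TAUT(\LL),\qquad
 \neg\Theta_\sigma\notin\TAUT_\pos(\LL).
\end{gather*}
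The map $\sigma\mapsto\Theta_\sigma$ is computable, and its target
vocabulary depends only on $\tau$. Lemmas~\ref{lem:beta}
and~\ref{lem:upper} finish the proof.
\end{proof}

\begin{remark}[Comparison with continuous t-norms]
Being a continuous t-norm is an arithmetical condition on the values at
rational points. The proof of Lemma~\ref{lem:upper} therefore puts the
standard tautologies of product logic and of $\mathsf{BL}$ in $\Pi^1_1$.
Hence $\TAUT(\PM)$ is not many-one reducible to either set.
\end{remark}

For continuous t-norms, strong standard completeness can be restored by
an infinitary rule; see Ku\l acka~\cite{Kulacka} and, for predicate
logic, \cite{CDS}. No such repair is possible here, even propositionally.
An \emph{infinitary calculus} is a countable set of rules, each with at
most countably many premises. A formula is derivable from $T$ if it
belongs to the least superset of $T$ closed under all substitution
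instances of the rules. No effectiveness is assumed.

\begin{theorem}[No infinitary calculus]\label{thm:infinitary}
If $\WC\subseteq\LL\subseteq\PM$, then propositional consequence over
$\Std(\LL)$ is not the derivability relation of an infinitary calculus.
\end{theorem}
\begin{proof}
Regard theories as points of Cantor space, and fix a variable $p$. In an
infinitary calculus, $p$ is derivable from $T$ exactly when there is a
countable well-founded derivation tree. Such a tree, annotated with
formulas, rules and substitutions, is coded by a real. Local correctness
is a Borel condition and well-foundedness is coanalytic. The set of
theories deriving $p$ is therefore $\boldsymbol\Sigma^1_2$.

Choose a $\boldsymbol\Sigma^1_2$ set $S\subseteq2^\omega$ whose complement
is not $\boldsymbol\Sigma^1_2$. By the tree normal form~\cite{Mos}, there
is a tree $V$ on $2\times2\times\omega$ such that $z\in S$ if and only
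if, for some $y\in2^\omega$, the tree
\[
 V_{z,y}=\{s\in\omega^{<\omega}:
     (z{\restriction}|s|,\ y{\restriction}|s|,\ s)\in V\}
\]
has no infinite branch. Take further variables $b_n$ and $q_s$. For a
nonempty binary word $u$, let $\chi_u$ be the conjunction of the $b_n$
with $u(n)=1$ and the $\neg b_n$ with $u(n)=0$. Write $s^-$ for a
nonempty $s$ without its last entry. Let $T_z$ consist of all
$b_n\vee\neg b_n$, all $\neg\neg q_s$, and the formulas
\[
 \chi_u\to(q_{s^-}\to p\cj q_s)\qquad
 \bigl(s\ne\varnothing,\ (z{\restriction}|s|,u,s)\in V\bigr).
\]
The map $z\mapsto T_z$ is continuous.

Suppose a valuation in a standard $\WC$-chain satisfies $T_z$ and gives
$p$ a value below $1$. The $b_n$ take values in $\{0,1\}$ and define a
point $y$, and all $q_s$ are positive. An infinite branch of $V_{z,y}$
would give a ladder. Hence $z\in S$ by Lemma~\ref{lem:ladder}.
Conversely, let $V_{z,y}$ have no infinite branch, and take a rank
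function on it with $\rk(s)<\rk(s^-)$. In a sufficiently large
$O_\lambda$ assign $y(n)$ to $b_n$, assign $[1]$ to $p$, and assign
$[\rk(s)]$ to $q_s$ for $s\in V_{z,y}$. Give the other $q_s$ the top
value. This valuation satisfies $T_z$ and refutes $p$, and $O_\lambda$
embeds into a standard $\PM$-chain.

Thus $p$ is a standard consequence of $T_z$ exactly when $z\notin S$.
Since $\boldsymbol\Sigma^1_2$ is closed under continuous preimages, the
set of theories having $p$ as a standard consequence is not
$\boldsymbol\Sigma^1_2$.
\end{proof}

\section{Strong completeness for dense chains}
\label{sec:dense}

Consider the existential witnessing schema of H\'ajek and
Cintula~\cite{HC},
\begin{equation}\tag{C$\exists$}\label{CE}
 \exists x\,\bigl(\exists y\,\varphi(y)\to\varphi(x)\bigr),
\end{equation}
in which $\varphi$ may have further free variables.

\begin{theorem}[The logic of dense chains]\label{thm:dense}
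Let $\LL$ be $\WC$ or $\PM$. The extension of $\LL\forall$ by \eqref{CE}
is strongly complete for the densely ordered $\LL$-chains, and also for
the rational $\LL$-chains. The schema is not derivable in $\LL\forall$.
\end{theorem}
\begin{proof}
For fixed parameters write $b_x=\val{\varphi(x)}$ and $b=\sup_xb_x$.
Consider a dense $\WC$-chain. If $b=0$, then \eqref{CE} has value $1$. If
$b>0$ and $z<1$, weak cancellation gives $bz<b$. Hence $bz<b_x$, and so
$z\le b\to b_x$, for some $x$. As there is no coatom, \eqref{CE} again
has value $1$. This proves soundness.

Suppose $\psi$ is not derivable from $T$ with \eqref{CE}. General
completeness gives a model of $T$ and of all instances of \eqref{CE},
over a countable $\LL$-chain $A$, with $\val\psi<1$. If some existential
value $b$ is not attained, the elements $b\to b_x$ are below $1$ and have
supremum $1$. Then $A$ has no coatom and is dense by
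Lemma~\ref{lem:coatom}. If all existential values are attained, compose
the predicates with $\iota:A\to A[J]$, where $J=\mathbb Q\cap(0,1]$.
This embedding preserves infima and attained suprema. By induction on
formulas, the new structure is safe and its values are the images of the
old ones. In both cases we have a countermodel over a countable dense
$\LL$-chain, which is isomorphic to a rational one.

Finally, $[0,\frac12]\cup\{1\}$ with ordinary multiplication is a
complete $\PM$-chain. If $b_x<\frac12$ for all $x$ and $b=\frac12$, then
every $b\to b_x$ is at most $\frac12$. So \eqref{CE} fails over this
chain.
\end{proof}

\section{Transfer to a strongly standard complete logic}
\label{sec:transfer}

A ladder obstructs every standard embedding. We now use an obstruction
that disappears when suprema need not be preserved: one definable value
is forbidden to be a product.

\subsection{The logic and its critical value}

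Write $\delta\varphi$ for $\neg\neg(\varphi^4)$. Let $\LS$ extend $\MTL$
by
\begin{align}
 &\neg(p^4)\vee\bigl((p\wedge q)\to p\cj q\bigr),\tag{N}\label{N}\\
 &\delta\neg(p^3)\vee\delta q\vee\delta q'\vee
   \neg\delta\bigl((q\cj q')\leftrightarrow\neg\neg(p^3)\bigr).
   \tag{O}\label{O}
\end{align}
In an $\MTL$-chain let $N=\{x:x^4=0\}$. This is a lower set, and every
product of four of its elements is $0$. Axiom \eqref{N} says that
$xy=x\wedge y$ whenever $x\notin N$. It makes $\delta$ equal to $0$ on
$N$ and to $1$ elsewhere.

\begin{lemma}[The critical value]\label{lem:critical}
Let an $\MTL$-chain satisfy \eqref{N}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $y\in N$, then $\delta(x\to y)=1$ if and only if $x\le y$.
\item If $x\in N$ and $x^3\ne0$, then $c=\neg(x^3)$ is the greatest
element of $N$, and $r=\neg c$ is a nonzero element of $N$. In this case
we call $r$ the \emph{critical value}; it does not depend on $x$.
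\item Axiom \eqref{O} holds if and only if the critical value, when it
exists, is not a product of two elements of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x>y\in N$ and $g\notin N$, then $gx=g\wedge x>y$. Thus $x\to y\in N$,
which proves (a). In (b), every element of $N$ annihilates $x^3$, while
$c\in N$ by (a). Since $c\ge x>0$, (a) also gives $r\in N$, and
$r\ge x^3>0$.

Evaluate $p,q,q'$ at $x,y,z$. The first three disjuncts of \eqref{O}
vanish exactly when $x^3\ne0$ and $y,z\in N$. If moreover $x\notin N$,
then $\neg\neg(x^3)=1$ and the last disjunct is $\neg\delta(yz)=1$. If
$x\in N$, then by (a) it is $1$ exactly when $yz\ne r$.
\end{proof}

\subsection{Standard and rational embeddings}

We recall the construction of Jenei and Montagna~\cite{JM}. For a
countable $\MTL$-chain $A$, let $D$ be the ordered set
$\{0\}\cup((A\setminus\{0\})\times J)$, with $J=\mathbb Q\cap(0,1]$ and
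$\iota$ as in Section~\ref{sec:representation}. Make $0$ absorbing and
put
\[
 (a,p)\circ(b,q)=
 \begin{cases}\min\{(a,p),(b,q)\},&ab=a\wedge b,\\
 \iota(ab),&\text{otherwise}.\end{cases}
\]
This is an ordered commutative monoid. Its order completion $S$, with the
product extended by suprema, is isomorphic to a standard $\MTL$-chain,
and $\iota:A\to S$ is an embedding. The second part of the next proof
uses the restriction of this construction to gaps, following~\cite{MO}.

\begin{proposition}[Two embeddings]\label{prop:embeddings}
Every countable $\LS$-chain $A$ embeds into a standard $\LS$-chain, and
embeds regularly into a rational $\LS$-chain.
\end{proposition}
\begin{proof}
Nonzero $a,b\in N$ satisfy $ab<a\wedge b$, since $ab=b$ would give
$b=a^4b=0$. Let $D_N$ consist of $0$ and the points with first coordinate
in $N$. Points outside $D_N$ therefore act as minimum, and the product of
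points over $a,b\in N$ is $\iota(ab)$.

Put $\gamma=\sup D_N$ in $S$. An element above $\gamma$ is a supremum of
points of $D\setminus D_N$, and so acts as minimum. An element of
$[0,\gamma]$ is a supremum of points of $D_N$. Hence a product of $h\ge2$
elements of $[0,\gamma]$ is a supremum of elements
$\iota(a_1\cdots a_h)$ with all $a_j\in N$. The case $h=4$ shows that $S$
satisfies \eqref{N}, with nilpotent part $[0,\gamma]$. The case $h=3$
shows that if $S$ has a critical value, then $A$ has a critical value
$r$, and that of $S$ is $\iota(r)$. For $h=2$, a product that is at most
$\iota(r)$ is a supremum of elements $\iota(ab)$ with $ab<r$, by
\eqref{O} in $A$. It is then at most $(r,\frac12)<\iota(r)$. Thus $S$
satisfies \eqref{O}.

Let $D'\subseteq D$ consist of $\iota[A]$ and all $(a,p)$ such that $a$
has an immediate predecessor in $A$. It is a countable densely ordered
submonoid. Let $x>y$ in $D'$. If $x\notin D_N$, the residual $x\to y$ is
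$y$. If $x=(a,p)\in D_N$, let $b$ be the greatest element of $A$ with
$\iota(b)\le y$; it exists by the choice of $D'$. Then $b<a$, so
$a\to b\in N$ by Lemma~\ref{lem:critical}(a), and the residual $x\to y$
is $\iota(a\to b)$. Hence $D'$ is an $\MTL$-chain and $\iota$ is an
embedding. Products within $D'\cap D_N$ are images of products in $N$, so
\eqref{N} and \eqref{O} hold. Infima are preserved as in
Lemma~\ref{lem:insertion}. An unattained supremum in $A$ has no immediate
predecessor, so no point was inserted just below it, and it too is
preserved.
\end{proof}

\subsection{Expressing well-foundedness}

Let $\sigma$ be as in Section~\ref{sec:monadic}, and obtain
$\sigma^\delta$ by prefixing every atomic formula with $\delta$. Take new
unary predicates $C,X,Y$ and a new binary predicate $H$. Put
$\kappa=\exists x\,C(x)$, $\varrho=\neg\neg(\kappa^3)$, and
\[
 \chi(t,j,u)=\delta H(u,j)\wedge\delta(X(t)\to X(u))\wedge
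   \delta(Y(t)\to Y(u))\wedge(X(u)\cj Y(u)).
\]
Let $\Psi_\sigma$ be the $\wedge$-conjunction of $\sigma^\delta$ and
\begin{align}
 &\neg\delta\kappa\wedge\neg\delta\neg(\kappa^3),\tag{V1}\label{V1}\\
 &\forall t\,\bigl(\neg\delta X(t)\wedge\neg\delta Y(t)\wedge
     \delta(X(t)\cj Y(t)\to\varrho)\bigr),\tag{V2}\label{V2}\\
 &\forall i\exists t\,\delta H(t,i),\tag{V3}\label{V3}\\
 &\forall t\forall i\forall j\,\bigl(\delta H(t,i)\wedge\delta(j\prec i)
     \to\delta(\varrho\to\exists u\,\chi(t,j,u))\bigr).
     \tag{V4}\label{V4}
\end{align}
Over an $\LS$-chain this sentence takes only the values $0$ and $1$.

\begin{lemma}[Realization of a well-founded tree]\label{lem:tree}
Let $\mathcal T$ be a countable tree of finite sequences with no infinite
branch, and let $h:\mathcal T\to\omega$. There are a standard $\LS$-chain
with a critical value $r$, a sequence $(r_n)$ increasing to $r$, and
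elements $x_t,y_t\in N$ for $t\in\mathcal T$, such that
$r_{h(t)}\le x_ty_t<r$, and $x_t\le x_u$ and $y_t\le y_u$ whenever $u$
extends $t$.
\end{lemma}
The t-norm is constructed in Appendix~\ref{app:tnorm}.

\begin{proposition}\label{prop:psi}
The sentence $\sigma$ has a well-founded model if and only if
$\Psi_\sigma\in\SAT(\LS)$.
\end{proposition}
\begin{proof}
Suppose $\Psi_\sigma$ has value $1$ over a standard $\LS$-chain. The
relations $\delta Q$ form a classical model of $\sigma$. By \eqref{V1}
and Lemma~\ref{lem:critical}, the chain has a critical value
$r=\val\varrho$, and $N$ has a greatest element. By \eqref{V2}, the
values of $X$ and $Y$ lie in $N$, and $X(t)Y(t)\le r$. Thus \eqref{V4}
says that $\sup_u\val{\chi(t,j,u)}=r$ whenever $\delta H(t,i)=1$ and
$j\prec i$ in the classical model.

Assume $i_{n+1}\prec i_n$ for all $n$, and fix positive reals $s_n<r$
converging to $r$. By \eqref{V3}, choose $t_0$ with
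$\delta H(t_0,i_0)=1$. Recursively choose $t_{n+1}$ with
$\val{\chi(t_n,i_{n+1},t_{n+1})}>s_n$. The three two-valued conjuncts of
$\chi$ are then $1$. So the recursion continues, and both $X(t_n)$ and
$Y(t_n)$ are nondecreasing. Their suprema $x,y$ belong to $N$, and
$xy=\sup_nX(t_n)Y(t_n)=r$. This contradicts \eqref{O}.

Conversely, take a well-founded model of $\sigma$ on $\omega$. Let
$\mathcal T$ be the tree of finite sequences
$t=((i_1,n_1),\dots,(i_k,n_k))$ of pairs of natural numbers with
$i_{l+1}\prec i_l$. It has no infinite branch. Put $h(t)=n_k$ and
$h(\varnothing)=0$, and apply Lemma~\ref{lem:tree}. Identify $\mathcal T$
with the domain $\omega$ by a bijection. Keep the two-valued
$\tau$-relations, let $C$ be constantly $\max N$, and put $X(t)=x_t$ and
$Y(t)=y_t$. Put $H(t,i)=1$ if $t$ is nonempty and $i=i_k$, and $H(t,i)=0$
otherwise. Then $\sigma^\delta$ and \eqref{V1}--\eqref{V3} hold. If
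$H(t,i)=1$ and $j\prec i$, appending $(j,n)$ to $t$ gives a node $u$ with
$\val{\chi(t,j,u)}\ge r_n$. Since $n$ is arbitrary, \eqref{V4} holds.
\end{proof}

\subsection{Failure of first-order standard completeness}

\begin{theorem}[Standard completeness does not lift]\label{thm:transfer}
The finitely axiomatized logic $\LS$ is strongly standard complete, and
$\LS\forall$ is strongly complete for rational chains. Nevertheless,
$\TAUT(\LS)$ and $\TAUT_\pos(\LS)$ are $\Pi^1_2$-complete, and
$\SAT(\LS)$ and $\SAT_\pos(\LS)$ are $\Sigma^1_2$-complete.
\end{theorem}
\begin{proof}
For the first sentence, transport countermodels over countable chains
along the two embeddings of Proposition~\ref{prop:embeddings}. For the
second, repeat the proof of Theorem~\ref{thm:main} with $\Psi_\sigma$ in
place of $\Theta_\sigma$, using Proposition~\ref{prop:psi} and the fact
that $\Psi_\sigma$ is two-valued.
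\end{proof}

\begin{remark}[Scope]
By Lemma~\ref{lem:upper}, these are the highest complexities possible for
a recursively axiomatized extension of $\MTL$. The logic $\LS$ was
designed for this purpose, and its reduction uses non-unary predicates.
The monadic assertion of Theorem~\ref{thm:main} is not claimed for $\LS$.
\end{remark}

\appendix
\renewcommand{\thesection}{\Alph{section}}
\section*{Technical appendices}

\section{The classical reduction and the upper bound}
\label{app:recursion}

\begin{proof}[Proof of Lemma~\ref{lem:beta}]
Let $S\subseteq\omega$ be $\Sigma^1_2$. By the tree normal
form~\cite{Mos}, there are trees $T(n,Z)\subseteq\omega^{<\omega}$,
uniformly recursive in $n$ and $Z\subseteq\omega$, such that $n\in S$ if
and only if some $T(n,Z)$ has no infinite branch. Let $\theta(n,Z,s,t)$
be an arithmetical formula saying that $s,t$ code nodes of $T(n,Z)$ and
that the first node properly extends the second.

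Use the language of arithmetic with a unary predicate $Z$ and the symbol
$\prec$. Let $\sigma_n$ be the conjunction of the finitely many axioms
for nonnegative parts of discretely ordered commutative rings and the
sentence defining $x\prec y$ by
\[
 \exists s\exists t\,\bigl((x=2s\wedge y=2t\wedge s<t)\vee
   (x=2s+1\wedge y=2t+1\wedge\theta(\bar n,Z,s,t))\bigr).
\]
If $n\in S$, a suitable expansion of the natural numbers is a
well-founded model. Conversely, in a well-founded model the order $<$ is
well founded. Every nonzero element has a predecessor, so the model is
standard. Then $\theta$ has its intended meaning, $T(n,Z)$ has no
infinite branch, and $n\in S$.

Finally replace the function symbols and constants by their graphs, and
replace equality by a new binary symbol subject to the congruence axioms.
Passing to the quotient preserves truth and well-foundedness. The
resulting finite vocabulary does not depend on $S$ or $n$.
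\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
A structure over a standard chain has a countable substructure in which
all formulas keep their values. To obtain it, close one point under the
function symbols and under choices of elements that approximate each
quantified value within $1/n$, for all $n$ and all parameters already
chosen.

A function $g:(\mathbb Q\cap[0,1])^2\to[0,1]$ is coded by one real. With
$p,q$ ranging over $\mathbb Q\cap[0,1]$ and $\sup\varnothing=0$, put
\[
 x*y=\sup\{g(p,q):p<x,\ q<y\},\qquad x\to y=\sup\{q:x*q\le y\}.
\]
The operation $*$ is monotone and left-continuous, and every
left-continuous t-norm arises in this way, with residual $\to$. Both
graphs are arithmetical in $g$ and the arguments. The statement that $*$
is a t-norm is therefore $\Pi^1_1$. So is the statement that it validates
$\LL$: for every axiom, every table of real values of its subformulas
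that respects the operations assigns $1$ to the axiom.

A countable structure, together with a table of the values of all
formulas under all assignments, is coded by one further real. Correctness
of this table is arithmetical in the two codes. Each assertion that a
sentence takes, in some structure over $\Std(\LL)$, a value equal to $1$,
greater than $0$, less than $1$, or equal to $0$ is consequently
$\Sigma^1_2$.
\end{proof}

\section{A t-norm from a well-founded tree}
\label{app:tnorm}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
We work on $[0,6]$, with unit $6$, and rescale at the end. Numerals and
the signs $+,-$ have their ordinary real meaning, and the monoid
operation is written $*$. Put $r_n=1-2^{-n-1}$.

By recursion on the length of $t\in\mathcal T$, choose
$0<a_t<a'_t<b'_t<b_t<\frac12$ so that the intervals $(a_u,b_u)$ of the
children $u$ of $t$ are pairwise disjoint and contained in $(a'_t,b'_t)$.
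Incomparable nodes have disjoint intervals. As there is no infinite
branch, each real lies in only finitely many intervals $(a_t,b_t)$.

For $x,y\in(0,1]$ put $f(x,y)=2$ if $x+y>1$, and otherwise put
\[
 f(x,y)=\sup\bigl(\{\tfrac12\}\cup
   \{r_{h(t)}:a_t<\min(x,y),\ 1-b_t<\max(x,y)\}\bigr).
\]
This symmetric function is a pointwise supremum of positive multiples of
characteristic functions of open upper sets. It is therefore monotone and
left-continuous. If $x\le y$ and $x+y\le1$, every contributing node
satisfies $a_t<x\le1-y<b_t$. There are finitely many such nodes, so
\begin{equation}\label{eq:omit}
 \tfrac12\le f(x,y)<1\qquad(x+y\le1).
\end{equation}

Put $u*v=\min(u,v)$ if $\max(u,v)>5$. On $[0,5]$ use the following table,
where $u$ selects the row, $v$ selects the column, and $\varepsilon(u,v)$
is $\frac12$ if $u+v>6$ and $0$ otherwise:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
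 * & [0,1] & (1,3] & (3,4] & (4,5]\\ \hline
 {[0,1]} & 0 & 0 & 0 & 0\\
 (1,3] & 0 & 0 & \varepsilon(u,v) & \frac12\\
 (3,4] & 0 & \varepsilon(u,v) & f(u-3,v-3) & u-1\\
 (4,5] & 0 & \frac12 & v-1 & 3
\end{array}
\]
The operation is commutative and has unit $6$. Each row is nondecreasing
and bounded by $u$, which gives monotonicity. Each entry is
left-continuous, and each interval contains its right endpoint. Thus $*$
is left-continuous.

Elements above $5$ act as identities on $[0,5]$ and as minimum on each
other, so associativity need only be checked for $u,v,w\le5$. We show
that $(u*v)*w$ is independent of the order of the factors.
\begin{enumerate}
\item Suppose some factor is at most $3$. If it is $u$ or $v$, then
$u*v\le\frac12$. If it is $w$, use $u*v\le3$. The triple product is $0$
in either case.
\item Suppose all factors lie in $(3,4]$. By \eqref{eq:omit}, $u*v$ is
below $1$ or equal to $2$. Since $2+w\le6$, the triple product is $0$.
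\item Suppose $u,v\in(3,4]$ and the third factor is $k\in(4,5]$. Each of
$(u*v)*k$, $(u*k)*v$ and $(v*k)*u$ is $\frac12$ if $u+v>7$, and is $0$
otherwise.
\item Suppose $k,k'\in(4,5]$ and the third factor is $u\in(3,5]$. Then
$(k*k')*u=3*u=\frac12$. Also $u*k\in(2,3]$, so $(u*k)*k'=\frac12$, and
likewise with $k,k'$ interchanged.
\end{enumerate}
Together with commutativity, this proves associativity.

These triple products are at most $\frac12$, so fourfold products in
$[0,5]$ vanish. Hence \eqref{N} holds with $N=[0,5]$. Since
$5*5*5=\frac12$, the critical value exists. It is the greatest $u$ with
$u*5=0$, namely $1$. By \eqref{eq:omit} this value does not occur in the
table, so \eqref{O} holds by Lemma~\ref{lem:critical}.

Finally put $x_t=3+a'_t$ and $y_t=4-b'_t$. Both increase along the tree,
because the intervals are nested. Since $a'_t+(1-b'_t)<1$, and the node
$t$ contributes to the supremum at this pair,
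\[
 r_{h(t)}\le f(a'_t,1-b'_t)=x_t*y_t<1.
\]
Dividing the carrier by $6$ gives the required standard chain.
\end{proof}

\end{document}
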